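\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mcb}{M_{\mathrm{cb}}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\sc Remark}

\begin{document}

\title[Polynomially bounded operators with finite defect]
{Polynomially bounded operators with finite defect and projective Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomially bounded Hilbert space operator $T$ is similar to a
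contraction whenever $I-T^*T$ or $I-TT^*$ has finite rank, and that no rate of
decay of the singular values can replace finite rank. More generally, the
conclusion holds for polynomially bounded operators of the form
\[
T=\begin{bmatrix}S&*&*\\0&N&*\\0&0&C\end{bmatrix},
\]
where $S$ is expansive on a subspace of finite codimension, $N$ is nilpotent and
$C^*$ is expansive. We also show that the unilateral shift of finite multiplicity
is a projective Hilbert module over the disc algebra, and we give a complete
classification of the projective modules.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in operator theory is to recognize the operators that are similar
to contractions. Halmos \cite{Hal} asked whether it suffices that von Neumann's
inequality holds up to a constant, and Pisier \cite{Pi} showed that in general it
does not. One is therefore led to look for natural classes in which the answer is
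positive. This article is concerned with the operators of finite defect, a class
which contains all finite rank perturbations of isometries.

We first fix the terminology. Hilbert spaces are complex and separable. For an
operator $T$ on $\clh$ put
\[
M(T)=\sup\|p(T)\|,
\]
where $p$ runs over the polynomials with $\|p\|_\infty\le1$ on the unit disc
$\D$. Define $\Mcb(T)$ in the same way with matrix polynomials, which act on the
spaces $\clh^m$. We call $T$ \emph{polynomially bounded} if $M(T)<\infty$. In this
case $f(T)$ is defined for all $f$ in the disc algebra $A(\D)$. Both constants
are the same for $T$ and $T^*$. By Paulsen's theorem \cite{Pa}, $T$ is similar to
a contraction if and only if $\Mcb(T)<\infty$, and then $\Mcb(T)$ is the least
value of $\|L\|\|L^{-1}\|$ for which $\|LTL^{-1}\|\le1$.

Since $T$ need not be a contraction, we define its defect operators by means of
positive parts:
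\[
D_T=\big((I-T^*T)_+\big)^{1/2},\qquad D_{T^*}=\big((I-TT^*)_+\big)^{1/2}.
\]
We say that $T$ is \emph{expansive} on a subspace if $\|Th\|\ge\|h\|$ there. This
holds on $\ker D_T$, whereas $\|Th\|<\|h\|$ for every non-zero $h$ in
$(\ker D_T)^\perp$. Hence $\rank D_T\le k$ if and only if $T$ is expansive on a
subspace of codimension at most $k$.

In this paper we prove that a polynomially bounded $T$ is similar to a
contraction provided that, for some $n\ge0$,
\begin{equation}\label{cond}
k:=\dim\operatorname{span}\{D_TT^jD_{T^*}h\colon h\in\clh,\ j\ge n\}<\infty .
\end{equation}
In particular this is so if one of the two defect operators has finite rank
(Theorem \ref{main} and Corollary \ref{finite}).

Condition \eqref{cond} is related to the work of Foias and Sarkar \cite{FS}. For a contraction,
the operators $D_TT^jD_{T^*}$ are the adjoints of Taylor coefficients of the
characteristic function, so that $k=0$ means that this function is a polynomial.
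Foias and Sarkar follow the orbit of the defect space and cut it at the $n$-th
step. This splits the contraction into a shift, a nilpotent operator and a
co-shift. We use their subspaces to triangulate any operator satisfying
\eqref{cond}. The first diagonal entry is then no longer a shift, and the main
work is to control it. For this we expand vectors along the orbit of a
defect space and factor out an inner function which depends
on the vectors being tested.

We also settle a problem on Hilbert modules over $A(\D)$, that
is, on polynomially bounded operators. Such an operator $V$ on $\clk$ is
\emph{projective} if the following holds: whenever $T$ is polynomially bounded on
$\clh$ and $q\colon\clh\to\clk$ is a bounded surjection with $qT=Vq$, there is a
bounded $Y\colon\clk\to\clh$ with $qY=I$ and $TY=YV$. Carlson, Clark, Foias and
Williams \cite{CCFW} proved that unitary operators are projective, and that
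isometries are projective among the operators similar to contractions (see also
\cite{CC}). Ferguson \cite{Fe} showed that a projective contraction is similar to
an isometry. Pisier's example shows that the shift of infinite multiplicity is
not projective. The case of finite multiplicity was left open; it is the subject
of Clou\^atre's paper \cite{Cl}, where a special class of extensions is treated.
We prove that $V$ is projective if and only if it is similar to an isometry whose
range has finite codimension (Theorem \ref{proj}).

The closest earlier similarity results known to us are the following. Davis and
Foias \cite{DF} treated operators with bounded characteristic function. Cassier
and Timotin \cite{CT} studied certain perturbations of isometries. Aleksandrov
and Peller \cite{AP} answered Halmos' question for scalar Foguel--Hankel
operators. Gamal$'$ \cite{Ga2} answered it for triangular operators in which one
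diagonal entry is similar to a contraction and the other is annihilated by a
finite product of interpolating Blaschke products. On the other hand, she
constructed cyclic counterexamples in \cite{Ga1}. To the best of our knowledge,
neither the finite defect case nor the projectivity problem has been settled
before.

Our analytic tool is a theorem of Bourgain \cite{Bo1}, which has been applied to
polynomially bounded operators before, for instance in \cite{BP,Ga2}. The idea of
reducing matrix estimates to column estimates by means of a few vectors is in the
spirit of Haagerup's theorem on cyclic representations \cite{Haa}.

In Section 2 we recall Bourgain's theorem and work out a finite dimensional
example.

In Section 3 we obtain the triangular representation and dispose of its nilpotent
entry.

Section 4 contains the main estimate, which concerns an entry of finite defect.

In Section 5 we prove the similarity theorem and show that its finiteness
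hypothesis cannot be relaxed to a decay condition.

Finally, in Section 6, we classify the projective modules.

\section{An illustrative example}

Bourgain \cite{Bo1} proved that every operator from the disc algebra to a Hilbert
space is $2$-summing. Explicitly, there is an absolute constant $\kappa\ge1$ such
that every bounded linear map $u\colon A(\D)\to\clh$ satisfies
\begin{equation}\label{bourgain}
\sum_{i=1}^m\|u(f_i)\|^2\le\kappa^2\|u\|^2\,\sup_{z\in\T}\sum_{i=1}^m|f_i(z)|^2
\qquad(f_1,\dots,f_m\in A(\D)).
\end{equation}
By Pietsch's domination theorem, there is then a probability measure $\mu$ on the
unit circle $\T$ with
\begin{equation}\label{pietsch}
\|u(f)\|\le\kappa\|u\|\,\|f\|_{L^2(\mu)}\qquad(f\in A(\D)).
\end{equation}

\begin{Lemma}\label{column}
Let $T$ be polynomially bounded and let $f$ be an $m\times l$ matrix with entries
in $A(\D)$. Then $\|f(T)\|\le\kappa M(T)\sqrt l\,\|f\|_\infty$.
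\end{Lemma}

\begin{proof}
For $l=1$ apply \eqref{bourgain} to $u(g)=g(T)x$, where $x\in\clh$. In general,
add the estimates for the $l$ columns and use the Cauchy--Schwarz inequality.
\end{proof}

The point is that the bound does not depend on $m$. The following example shows
how to take advantage of this.

Let $Q$ be a polynomial of degree $d\ge1$ with all its zeros in $\D$. Let $\mu$
be a finite positive measure on $\T$ whose support has at least $d$ points. Let
$\clh\subseteq L^2(\mu)$ consist of the polynomials of degree less than $d$, and
let $Tf$ be the remainder of $zf$ upon division by $Q$. Then $T$ is isometric on
the polynomials of degree less than $d-1$, so $\rank D_T\le1$. If $\mu$ is
uniformly distributed on the $d$-th roots of unity, $T$ is the companion matrix
of $Q$.

\begin{Proposition}\label{example}
For this operator, $\Mcb(T)\le\kappa M(T)$.
\end{Proposition}

\begin{proof}
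Let $f=(f_1,\dots,f_m)\in\clh^m$ be non-zero. By the Fej\'er--Riesz theorem there
is a polynomial $g$ of degree less than $d$, without zeros in $\D$, such that
$|g|^2=\sum|f_i|^2$ on $\T$. Thus $g\in\clh$ and $\|g\|=\|f\|$. The rational
column $\Theta=(f_i/g)_i$ has norm one on $\T$ and no poles in $\overline\D$.
Since $f_i=f_i(T)1$ and $g=g(T)1$, we have $f=\Theta(T)g$. For any matrix
polynomial $p$ with $m$ columns, Lemma \ref{column} gives
\[
\|p(T)f\|=\|(p\Theta)(T)g\|\le\kappa M(T)\|p\|_\infty\|f\|.\qedhere
\]
\end{proof}

\begin{Remark}\label{matrices}
For arbitrary $d\times d$ matrices, Bourgain \cite{Bo2} bounded $\Mcb(T)$ by a
multiple of $M(T)^4\log d$. Pisier \cite{Pi} showed that the dependence on $d$
cannot be removed: there are matrices $T_n$ with $\sup_nM(T_n)<\infty$ and
$\Mcb(T_n)\to\infty$.
\end{Remark}

In what follows we adapt the proof of Proposition \ref{example} to operators on
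infinite dimensional spaces, with no assumption on the spectrum.

\section{The triangular representation}

The next construction is that of \cite[Theorem 3.3]{FS}, carried out with our
defect operators.

\begin{Proposition}\label{triangular}
Let $T$ be an operator on $\clh$ satisfying \eqref{cond}. Then there is a
decomposition $\clh=\clh_1\oplus\clh_0\oplus\clh_{-1}$ with respect to which
\begin{equation}\label{SNC}
T=\begin{bmatrix}S&*&*\\0&N&*\\0&0&C\end{bmatrix},
\qquad \rank D_S\le k,\quad N^n=0,\quad D_{C^*}=0 .
\end{equation}
Some of the three spaces may be $\{0\}$.
\end{Proposition}

\begin{proof}
Consider the invariant subspaces
\[
\clh_1=\overline{\operatorname{span}}\{T^jD_{T^*}\clh\colon j\ge n\}
\ \subseteq\
\clm=\overline{\operatorname{span}}\{T^jD_{T^*}\clh\colon j\ge0\},
\]
and set $\clh_0=\clm\ominus\clh_1$ and $\clh_{-1}=\clh\ominus\clm$. Then $T$ is
upper triangular. By \eqref{cond}, $\dim D_T\clh_1\le k$. So $S=T|_{\clh_1}$ is
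expansive on $\clh_1\cap\ker D_T$, which has codimension at most $k$ in $\clh_1$.
Next, $T^n\clm\subseteq\clh_1$, and hence $N^n=0$. Finally,
$\clh_{-1}\subseteq\ker D_{T^*}$, so that $C^*=T^*|_{\clh_{-1}}$ is expansive.
\end{proof}

We shall estimate $\Mcb(T)$ by adjoining the diagonal entries one at a time. The
nilpotent entry is harmless, whatever the dimension of $\clh_0$.

\begin{Lemma}\label{nilpotent}
Let $T=\begin{bmatrix}A&*\\0&N\end{bmatrix}$, where $N^n=0$, $M(T)\le M$ and
$\Mcb(A)\le M_0$. Then $\Mcb(T)\le nM+(n+1)MM_0$.
\end{Lemma}

\begin{proof}
Let $p$ be a matrix polynomial with $\|p\|_\infty\le1$, and write
$p=\sum_{j<n}p_jz^j+z^n\tilde p$. Then $\|p_j\|\le1$ and
$\|\tilde p\|_\infty\le n+1$. The range of $T^n$ lies in the space of $A$.
Therefore
\[
p(T)=\sum_{j<n}p_j\otimes T^j+\tilde p(A)(I\otimes T^n),
\]
and the estimate follows.
\end{proof}

\section{Orbits of a finite dimensional defect space}

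In this section $B$ is a power bounded operator on $\clk$ with
$\rank D_{B^*}\le k<\infty$. Choose $E\colon\C^k\to\clk$ with $EE^*=D_{B^*}^2$.
Then $G=BB^*+EE^*\ge I$. The operators $W=B^*G^{-1}$ and $F=E^*G^{-1}$ satisfy
\begin{equation}\label{WF}
BW+EF=I,\qquad W^*W+F^*F=G^{-1}\le I .
\end{equation}
In particular $W$ is a contraction. For $h\in\clk$ define
\[
\xi_h(z)=\sum_{j\ge0}z^jFW^jh .
\]
Since $\|FW^jh\|^2\le\|W^jh\|^2-\|W^{j+1}h\|^2$, the map $h\mapsto\xi_h$ is a
contraction from $\clk$ to $H^2(\C^k)$. It carries $W$ to the backward shift,
that is, $\xi_{Wh}=P_+(\bar z\xi_h)$, where $P_+$ is the Riesz projection.

The coefficients of $\xi_h$ serve to expand $h$ along the orbit of the defect
space. For $0<r<1$ and a holomorphic function $\xi=\sum\xi_jz^j$ from $\D$ to
$\C^k$, put
\[
e_r(\xi)=\sum_{j\ge0}r^jB^jE\xi_j .
\]
Multiplying absolutely convergent series, we see that
\begin{equation}\label{module}
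e_r(\theta\xi)=\theta(rB)\,e_r(\xi)
\end{equation}
for every scalar holomorphic function $\theta$ on $\D$. Moreover, since
$EF=I-BW$,
\begin{equation}\label{expansion}
e_r(\xi_h)=\sum_{j\ge0}r^j\big(B^jW^j-B^{j+1}W^{j+1}\big)h=h-\Omega_rh,
\end{equation}
where
\[
\Omega_r=(1-r)\sum_{j\ge1}r^{j-1}B^jW^j .
\]
Operators on $\clk$ will act on $\clk^m$ coordinatewise.

The following lemma takes the place of the Fej\'er--Riesz theorem in Proposition
\ref{example}.

\begin{Lemma}\label{reduction}
Let $h\in\clk^m$. There exist an integer $0\le l\le k$, a vector $x\in\clk^l$
with $\|x\|\le\|h\|$, and a holomorphic $m\times l$ matrix function $\Theta$ on
$\D$ with $\|\Theta\|_\infty\le1$, such that
\begin{equation}\label{factor}
h=\Theta(rB)(x-\Omega_rx)+\Omega_rh\qquad(0<r<1).
\end{equation}
For $l=0$ the first term is understood to be zero.
\end{Lemma}

\begin{proof}
Let $\Phi$ be the $m\times k$ matrix function whose rows are
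$\xi_{h_1},\dots,\xi_{h_m}$. If $\Phi=0$, take $l=0$ and use \eqref{expansion}.
Otherwise, by the Beurling--Lax theorem, the shift invariant subspace of
$H^2(\C^m)$ generated by the columns of $\Phi$ equals $\Theta H^2(\C^l)$ for some
inner $m\times l$ matrix function $\Theta=\sum\Theta_jz^j$. Thus
\[
\Phi=\Theta\Psi,
\]
where the $k$ columns of $\Psi$ generate $H^2(\C^l)$. Evaluation at $0$ shows
that $\Psi(0)$ has rank $l$, so $l\le k$. Also $\Psi=\Theta^*\Phi$ almost
everywhere on $\T$.

We claim that the rows of $\Psi$ are $\xi_{x_1},\dots,\xi_{x_l}$ for some
$x\in\clk^l$ with $\|x\|\le\|h\|$. For $0<t<1$ let
\[
x^{(t)}=\sum_{j\ge0}t^j(\Theta_j^*\otimes W^j)h\in\clk^l .
\]
The function $\sum\Theta_j^*z^j=\Theta(\bar z)^*$ is contractive and $W$ is a
contraction. The matrix form of von Neumann's inequality therefore gives
$\|x^{(t)}\|\le\|h\|$. The matrix with rows $\xi_{x^{(t)}_s}$ is
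\[
\sum_{j\ge0}t^j\Theta_j^*P_+(\bar z^j\Phi)=P_+\big(\Theta(t\,\cdot)^*\Phi\big).
\]
By dominated convergence, it tends in $H^2$ to $P_+(\Theta^*\Phi)=\Psi$ as
$t\to1$. Hence any weak cluster point $x$ of $x^{(t)}$ as $t\to1$ has the
required properties.

Writing $\Theta=(\theta_{is})$, we now have
$\xi_{h_i}=\sum_s\theta_{is}\xi_{x_s}$ for every $i$. Apply $e_r$, and use
\eqref{module} and \eqref{expansion}, to obtain \eqref{factor}.
\end{proof}

\begin{Theorem}\label{extension}
Let
\[
T=\begin{bmatrix}A&*\\0&B\end{bmatrix}\quad\text{on}\quad\clh=\clh'\oplus\clk,
\]
where $M(T)\le M$, $\Mcb(A)\le M_0$ and $\rank D_{B^*}\le k$. Put
$a=\kappa M(1+M)\sqrt k$. Then
\[
\Mcb(T)\le M+a+M_0(1+M+a).
\]
If $\clh'=\{0\}$, one may take $M_0=0$.
\end{Theorem}

\begin{proof}
Let $q$ be the orthogonal projection onto $\clk$, so that $qT=Bq$. In particular
$B$ is power bounded, and the preceding constructions apply to it. Define
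\[
\widehat\Omega_r=(1-r)\sum_{j\ge1}r^{j-1}T^jW^j\colon\ \clk\to\clh .
\]
Then $\|\widehat\Omega_r\|\le M$ and $q\widehat\Omega_r=\Omega_r$.

Fix an $m\times m$ matrix polynomial $p=\sum_{i=0}^dp_iz^i$ with
$\|p\|_\infty\le1$, and a unit vector $u\in\clh^m$. Apply Lemma \ref{reduction}
to $h=qu$, and write
\[
u=v_r+w_r+u_r,\qquad\text{where}\quad
v_r=\Theta(rT)(x-\widehat\Omega_rx),\quad w_r=\widehat\Omega_rh .
\]
By \eqref{factor} we have $qv_r+qw_r=h$. Hence $u_r\in(\clh')^m$. We estimate the
three terms separately.

\smallskip
\noindent\textsf{Step 1:} The functions $\Theta(r\,\cdot)$ and
$(p\Theta)(r\,\cdot)$ are contractive, have entries in $A(\D)$, and have at most
$k$ columns. Since $\|x-\widehat\Omega_rx\|\le1+M$, Lemma \ref{column} gives
\[
\|v_r\|\le a\qquad\text{and}\qquad\|p(rT)v_r\|\le a .
\]

\noindent\textsf{Step 2:} Clearly $\|w_r\|\le M$. We claim that
\begin{equation}\label{tail}
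\limsup_{r\to1}\|p(rT)w_r\|\le M .
\end{equation}
Since $p(rT)\to p(T)$ in norm, it is enough to estimate
\[
p(T)w_r=(1-r)\sum_{i=0}^d\sum_{\nu>i}r^{\nu-i-1}(p_i\otimes T^\nu W^{\nu-i})h .
\]
Compare this vector with
\[
y_r=(1-r)\sum_{\nu>d}r^{\nu-1}\sum_{i=0}^d(p_i\otimes T^\nu W^{\nu-i})h .
\]
Each vector $(p_i\otimes T^\nu W^{\nu-i})h$ has norm at most $M$. Therefore
\[
\|p(T)w_r-y_r\|\le M(d+1)\big((1-r)d+r^{-d}-1\big),
\]
which tends to $0$ as $r\to1$. For $\nu>d$, the function
$g_\nu(z)=z^\nu p(1/z)$ is a matrix polynomial with $\|g_\nu\|_\infty\le1$. The
inner sum in $y_r$ equals $(I\otimes T^\nu)g_\nu(W)h$, and by von Neumann's
inequality its norm is at most $M$. Thus $\|y_r\|\le M$, which proves
\eqref{tail}.

\smallskip
\noindent\textsf{Step 3:} By the first two steps, $\|u_r\|\le1+M+a$. Hence
\[
\|p(rT)u_r\|=\|p(rA)u_r\|\le M_0(1+M+a).
\]
Adding the three estimates and letting $r\to1$ completes the proof.
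\end{proof}

\section{Similarity to a contraction}

We can now prove the main result.

\begin{Theorem}\label{main}
Let $T$ be a polynomially bounded operator which satisfies \eqref{cond}, or more
generally has a representation \eqref{SNC}. Then there is an invertible operator
$L$ such that $LTL^{-1}$ is a contraction and
\[
\|L\|\|L^{-1}\|\le9\kappa\,(2n+1)\sqrt{k+1}\;M(T)^4 .
\]
\end{Theorem}

\begin{proof}
By Proposition \ref{triangular} we have \eqref{SNC}. Put $M=M(T)\ge1$. Theorem
\ref{extension}, with $\clh'=\{0\}$ and $B=S^*$, gives
\[
\Mcb(S)=\Mcb(S^*)\le M+\kappa M(1+M)\sqrt k\le M_1:=3\kappa M^2\sqrt{k+1}.
\]
By Lemma \ref{nilpotent}, the restriction $A$ of $T$ to $\clh_1\oplus\clh_0$
satisfies
\[
\Mcb(A)\le M_2:=(2n+1)MM_1 .
\]
Now apply Theorem \ref{extension} once more, with $B=C$, for which $D_{B^*}=0$.
It yields
\[
\Mcb(T)\le M+M_2(1+M)\le3MM_2 .
\]
The result follows from Paulsen's theorem.
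\end{proof}

\begin{Corollary}\label{finite}
A polynomially bounded operator $T$ is similar to a contraction in each of the
following cases.

\textnormal{(i)} The positive part of $I-T^*T$, or of $I-TT^*$, has finite rank.

\textnormal{(ii)} $T$ is a finite rank perturbation of an isometry, of a
co-isometry, or more generally of a contraction with at least one finite defect
index.
\end{Corollary}

\begin{proof}
In case (i), either $T$ or $T^*$ satisfies \eqref{cond} with $n=0$. In case (ii),
$I-T^*T$ or $I-TT^*$ has finite rank.
\end{proof}

Pisier's counterexample is a triangular operator with contractions on the
diagonal. The next result shows that such an example needs infinite defect in
both diagonal entries.

\begin{Corollary}\label{threespace}
Let $T=\begin{bmatrix}A&*\\0&B\end{bmatrix}$ be polynomially bounded, where $A$
and $B$ are contractions. Then $T$ is similar to a contraction in each of the
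following cases.

\textnormal{(i)} $D_{B^*}$ or $D_A$ has finite rank.

\textnormal{(ii)} $B$ is completely non unitary, its characteristic function is a
polynomial, and the shift in its canonical representation \cite{FS} has finite
multiplicity.
\end{Corollary}

\begin{proof}
For (i), apply Theorem \ref{extension} to $T$ or to $T^*$. In case (ii), by
\cite[Theorem 3.3]{FS}, $B$ is upper triangular with a shift, a nilpotent
operator and a co-isometry on the diagonal, in this order. Adjoin these entries
to $A$ successively, using Theorem \ref{extension}, Lemma \ref{nilpotent}, and
Theorem \ref{extension} again.
\end{proof}

\begin{Remark}
In Corollary \ref{threespace}, polynomial boundedness cannot be weakened to power
boundedness. Indeed, Foguel's operator \cite{Fo} is power bounded and not similar
to a contraction, although its diagonal entries $A^*$ and $B$ are shifts of
multiplicity one.
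\end{Remark}

We next show that finite rank is the exact borderline in Corollary \ref{finite}.
The singular values of a compact operator are denoted by $s_1\ge s_2\ge\cdots$.

\begin{Proposition}\label{sharp}
Let $\varepsilon_1\ge\varepsilon_2\ge\cdots$ be positive numbers tending to $0$.
There is a polynomially bounded operator $T$, not similar to a contraction, such
that $I-T$, $I-T^*T$ and $I-TT^*$ are compact and each of them satisfies
$s_j\le\varepsilon_j$ for all $j$.
\end{Proposition}

\begin{proof}
Take matrices $T_n$ as in Remark \ref{matrices}, and let $d_n$ be the size of
$T_n$. Multiplying each $T_n$ by a number slightly less than $1$, we may assume
that its spectrum lies in $\D$. For $0<t<1$ let $b_t(z)=(z+t)/(1+tz)$. Since
$b_t$ is an automorphism of $\D$, the matrices $b_t(T_n)$ and $T_n$ have the same
constants $M$ and $\Mcb$. Also $b_t(T_n)\to I$ as $t\to1$. Hence we can choose
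$R_n=b_{t_n}(T_n)$ so that the norms of $I-R_n$, $I-R_n^*R_n$ and $I-R_nR_n^*$
are at most $\varepsilon_{d_1+\cdots+d_n}$.

The operator $T=\bigoplus R_n$ is polynomially bounded and $\Mcb(T)=\infty$.
Suppose that $d_1+\cdots+d_{n-1}<j\le d_1+\cdots+d_n$. Removing the first $n-1$
blocks shows that $s_j\le\varepsilon_{d_1+\cdots+d_n}\le\varepsilon_j$ for each
of the three operators.
\end{proof}

\section{Projective modules}

In the definition of projectivity, the restriction of $T$ to $\ker q$ need not be
similar to a contraction. So Theorem \ref{extension} does not apply directly. We
combine the factorization of Section 2 with a duality argument instead.

\begin{Proposition}\label{shift}
The shift $M_z$ on $H^2$ is projective. More precisely, let $T$ be polynomially
bounded on $\clh$ and let $q\colon\clh\to H^2$ be bounded, with $qT=M_zq$.
Suppose that every $f\in H^2$ equals $qx$ for some $x$ with $\|x\|\le c\|f\|_2$.
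Then there is $Y\colon H^2\to\clh$ with
\[
qY=I,\qquad TY=YM_z,\qquad\|Y\|\le c\kappa M(T).
\]
\end{Proposition}

\begin{proof}
Put $K=c\kappa M(T)$. For $u\in\clh$ define
\[
\rho(u)=\inf\Big\{\sum_j\|f_j\|_2\|x_j\|\colon\ u=\sum_jf_j(T)^*x_j\Big\},
\]
where the sums are finite, the $f_j$ are polynomials and $x_j\in\clh$. Then
$\rho$ is a seminorm and $\rho(u)\le\|u\|$. We claim that
\begin{equation}\label{dominated}
|g(0)|\le K\rho(q^*g)\qquad(g\in H^2).
\end{equation}

Let $q^*g=\sum f_j(T)^*x_j$. After discarding zero terms and rescaling, we may
assume that $\|f_j\|_2=\|x_j\|$ for every $j$. Put
$s=\sum\|f_j\|_2\|x_j\|$ and let $\varepsilon>0$. By the Fej\'er--Riesz theorem
there is a polynomial $\varphi$, without zeros in $\overline\D$, such that
\[
|\varphi|^2=\varepsilon+\sum_j|f_j|^2\quad\text{on }\T .
\]
Choose $x\in\clh$ with $qx=\varphi$ and $\|x\|\le c\sqrt{s+\varepsilon}$. The
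vector $y_0=(1/\varphi)(T)x$ satisfies $qy_0=1$. Hence
\[
g(0)=\langle q^*g,y_0\rangle=\sum_j\big\langle x_j,(f_j/\varphi)(T)x\big\rangle .
\]
The column $(f_j/\varphi)_j$ is contractive. So Lemma \ref{column} gives
$|g(0)|\le K\sqrt s\sqrt{s+\varepsilon}$. Letting $\varepsilon\to0$ and taking
the infimum over all representations, we obtain \eqref{dominated}.

By the Hahn--Banach theorem, the functional $q^*g\mapsto g(0)$ extends to a
linear functional on $\clh$ whose modulus is at most $K\rho$. This extension is
bounded, so it has the form $\langle\cdot,y\rangle$. For all $g\in H^2$ we have
$\langle g,qy\rangle=g(0)$, that is, $qy=1$. For every polynomial $f$ and every
$x\in\clh$,
\[
|\langle x,f(T)y\rangle|\le K\rho\big(f(T)^*x\big)\le K\|f\|_2\|x\| .
\]
Thus $Yf=f(T)y$ extends to an operator on $H^2$ with the required properties.
Since a constant $c$ exists for every bounded surjection $q$, the shift is
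projective.
\end{proof}

\begin{Theorem}\label{proj}
A polynomially bounded operator $V$ on $\clk$ is projective if and only if it is
similar to the direct sum of a unitary operator and a unilateral shift of finite
multiplicity. Either summand may be absent.
\end{Theorem}

\begin{proof}
Projectivity is clearly invariant under similarity. We divide the proof into
three steps.

\smallskip
\noindent\textsf{Step 1:} \emph{The condition is sufficient.} For a unitary
operator $U$ we recall the averaging argument behind \cite{CCFW}. Let $qT=Uq$ and
let $L$ be any bounded right inverse of $q$. The operators $T^jLU^{-j}$ form a
bounded sequence of right inverses of $q$. Any weak operator cluster point $Y$ of
their Ces\`aro means satisfies $qY=I$ and $TY=YU$.

A finite direct sum of projective operators is projective: restrict $T$ to the
inverse image under $q$ of each summand, and add the resulting right inverses.
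Sufficiency now follows from Proposition \ref{shift}.

\smallskip
\noindent\textsf{Step 2:} \emph{A projective $V$ is similar to an isometry.} It
is enough to find $\delta>0$ such that $\|V^jh\|\ge\delta\|h\|$ for all $j$ and
$h$. Indeed, as in \cite{SN}, a Banach limit of $\|V^jh\|^2$ then defines an
equivalent Hilbert space norm in which $V$ is isometric.

Suppose that there is no such $\delta$. Choose unit vectors $h_n$ and integers
$j_n$ with $\|V^{j_n}h_n\|\le4^{-n}$. Apply \eqref{pietsch} to the map
$f\mapsto f(V^*)h_n$. We obtain a probability measure $\mu_n$ on $\T$ and an
operator $J_n$, defined on the closure $P^2(\mu_n)$ of the polynomials in
$L^2(\mu_n)$, such that
\[
J_nf=f(V^*)h_n,\qquad\|J_n\|\le\kappa M(V).
\]
Note that $\|J_n^*h_n\|\ge|\langle J_n^*h_n,1\rangle|=1$.

Let $U$ be multiplication by $\bar z$ on $\mathcal L=\bigoplus L^2(\mu_n)$. Let
$P$ be the orthogonal projection of $\mathcal L$ onto $\bigoplus P^2(\mu_n)$, and
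let $C$ be the compression of $U$ to this subspace. Then $PU=CP$. The bounded
operator $Xh=(2^{-n}J_n^*h)_n$ satisfies $XV=CX$. Consequently the closed
subspace
\[
\{(f,h)\in\mathcal L\oplus\clk\colon Pf=Xh\}
\]
is invariant under the polynomially bounded operator $U\oplus V$, and the second
coordinate maps it onto $\clk$. Since $V$ is projective, there is a bounded
$Z\colon\clk\to\mathcal L$ with $PZ=X$ and $ZV=UZ$. But then
\[
2^{-n}\le\|Xh_n\|\le\|Zh_n\|=\|ZV^{j_n}h_n\|\le4^{-n}\|Z\|
\]
for all $n$, which is impossible.

\smallskip
\noindent\textsf{Step 3:} \emph{The multiplicity is finite.} By Step 2 and the
Wold decomposition, we may assume that $V=U\oplus S$ with $U$ unitary and $S$ a
shift. Then $S$ is projective, as one sees by replacing a given pair $T,q$ with
$U\oplus T$, $I\oplus q$. If $S$ has infinite multiplicity, then by \cite{Pi}
there is a polynomially bounded operator
\[
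T=\begin{bmatrix}S^*&*\\0&S\end{bmatrix}
\]
which is not similar to a contraction. Projectivity of $S$ would give the first
summand an invariant complement on which $T$ is similar to $S$. Then $T$ would be
similar to $S^*\oplus S$, a contradiction.
\end{proof}

Passing to adjoints, we see that the injective Hilbert modules over $A(\D)$ are
exactly those similar to co-isometries with finite dimensional kernel. We also
obtain the following.

\begin{Corollary}
The category of Hilbert modules over $A(\D)$ has neither enough projectives nor
enough injectives.
\end{Corollary}

\begin{proof}
By Theorem \ref{proj}, every quotient of a projective module is similar to a
compression of an isometry to a co-invariant subspace, and hence to a
contraction. So Pisier's operator is not such a quotient. The statement on
injectives follows by duality.
\end{proof}

\begin{Remark}
Two questions remain. We do not know whether the order $\sqrt k$ in Theorem
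\ref{main} is optimal; Remark \ref{matrices} shows only that the bound must tend
to infinity with $k$. Nor do we know whether the contraction in Corollary
\ref{finite} can be chosen with a finite defect index.
\end{Remark}

\end{document}
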